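\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=3pt,leftmargin=*,widest=iii}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\se}{\operatorname{se}}

\begin{document}

\title[Dimension is linear in height]{Dimension is Linear in Height\\ for Posets with Planar Cover Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a poset of height $h$ with a planar cover graph has dimension $\Oh(h)$. This is best possible up to the constant factor. The strongest earlier bound was $\Oh(h^3)$.
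\end{abstract}

\maketitle

\section{Introduction}

All posets and graphs in this paper are finite. The \emph{height} of a poset $P$ is the size of its largest chain. Its \emph{cover graph} joins $x$ and $y$ when $x<y$ and no element lies strictly between them. Its \emph{dimension} $\dim(P)$, introduced by Dushnik and Miller~\cite{DM41}, is the least number of linear orders whose intersection is $P$.

Constructions of Trotter~\cite{Tro78} and Kelly~\cite{Kel81} show that a planar cover graph does not by itself limit dimension. Streib and Trotter~\cite{ST14} discovered that it does so once the height $h$ is fixed. A bound of $2^{\Oh(h^3)}$ follows from the work of Joret, Micek, Ossona de Mendez and Wiechert~\cite{JMOW19} on weak coloring numbers. Kozik, Micek and Trotter~\cite{KMT} obtained the first polynomial bound, $\Oh(h^6)$, and Gorsky and Seweryn~\cite{GS} lowered it to $\Oh(h^3)$. Both papers raise the possibility that the truth is linear. We show that it is.

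\begin{theorem}\label{thm:main}
Every poset $P$ of height $h$ with a planar cover graph satisfies
\[
\dim(P)\le 10^5(h+2).
\]
\end{theorem}

Joret, Micek and Wiechert~\cite{JMW17} constructed posets of height $h$ with planar cover graphs and dimension at least $2h-2$. So the largest possible dimension is $\Theta(h)$. They also showed that the dimension can be exponential in $h$ if the cover graph is only required to exclude $K_5$ as a minor.

A linear bound was known under the stronger assumption that the order diagram is planar~\cite{JMW17}; see~\cite{PD2} for a better constant. A parallel line of work bounds dimension in terms of $\se(P)$, the largest order of a standard example in $P$. Blake, Hodor, Micek, Seweryn and Trotter proved that $\dim(P)=\Oh(\se(P)^8)$ for planar cover graphs~\cite{PD1} and that $\dim(P)=\Oh(\se(P))$ for planar diagrams~\cite{PD2}. Blake, Micek and Trotter~\cite{BMT} gave a linear bound for planar cover graphs with a unique minimal element.

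The cubic bound of~\cite{GS} loses one factor of $h$ in passing to what~\cite{KMT} calls the doubly exposed case, and two more within that case. We do not pass to that case. We define one acyclic digraph on the incomparable pairs in such a way that every strict alternating cycle contains one of its edges. We then split this digraph into a constant number of parts, in each of which all directed paths have length $\Oh(h)$.

Several ingredients come from earlier work. Coloring pairs by longest paths in an auxiliary digraph goes back to~\cite{ST14,KMT}. Our second reduction adapts the leftmost paths, reversing elements and addresses of~\cite{BMT,PD1}. Residues of a longest-path function are used as colors in~\cite{PD1}. Proposition~\ref{pro:same} is in the spirit of the separating path arguments of~\cite[Section~4]{KMT}.

Section~\ref{sec:reductions} contains the background and two reductions, each costing a constant factor. Section~\ref{sec:digraph} introduces and splits the auxiliary digraph. Section~\ref{sec:height} bounds the lengths of its paths and completes the proof. We end with some open questions.

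\section{Background and Two Reductions}\label{sec:reductions}

It is convenient to work with acyclic digraphs. In such a digraph $G$ we write $x\preceq y$ if there is a directed path, possibly trivial, from $x$ to $y$, and we put $U(x)=\{y:x\preceq y\}$. The \emph{height} of $G$ is the largest number of vertices on a directed path. A poset is represented by its cover graph, with the edges directed upwards.

Let $I$ be a set of pairs $(a,b)$ with $a\not\preceq b$. A sequence $((a_1,b_1),\dots,(a_k,b_k))$ of $k\ge2$ pairs from $I$ is an \emph{alternating cycle} if $a_i\preceq b_{i+1}$ for all $i$, with indices read cyclically. It is \emph{strict} if $a_i\preceq b_j$ holds only for $j=i+1$. A shortest alternating cycle is strict. We call $I$ \emph{reversible} if it contains no alternating cycle, and $\dim(I)$ is the least $d\ge1$ such that $d$ reversible sets cover $I$. By an observation of Trotter and Moore~\cite{TM77}, the dimension of a poset equals $\dim(I)$ for the set $I$ of all its incomparable pairs.

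\subsection{Instances}

The only substantial result that we quote is the following combination of the min-max reduction with the unfolding technique of~\cite{ST14}.

\begin{lemma}[{\cite[Lemmas 2 and 3]{KMT}}]\label{lem:unfold}
Let $P$ be a poset of height $h$ with a planar cover graph. There is a poset $Q$ of height at most $h$ with a planar cover graph such that some minimal element $x_0$ of $Q$ lies below all maximal elements of $Q$, and $\dim(P)\le2\dim(I)$, where $I$ is the set of incomparable pairs $(a,b)$ of $Q$ with $a$ minimal and $b$ maximal.
\end{lemma}

Let $G$ be an acyclic digraph drawn on the sphere without crossings, and let $x_0$ be a vertex. Put $B=U(x_0)$ and $A=V(G)\setminus B$. No edge goes from $B$ to $A$. A \emph{terminal} is a vertex of $B\setminus\{x_0\}$ of degree one. We call $(G,x_0,I)$ an \emph{instance} if every $(a,b)\in I$ has $a\in A$, $b$ a terminal, and $a\not\preceq b$.

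In Lemma~\ref{lem:unfold}, attach a new vertex of degree one above each maximal element $b$, and use it in place of $b$ in the pairs. This does not affect alternating cycles, and gives the following.

\begin{corollary}\label{cor:instance}
For every poset $P$ of height $h$ with a planar cover graph, there is an instance $(G,x_0,I)$ of height at most $h+1$ with $\dim(P)\le2\dim(I)$.
\end{corollary}

\subsection{Positions around a tree}

Consider an instance, and a spanning tree $T$ of $G[B]$ directed away from $x_0$. Every vertex counts as its own ancestor and descendant in $T$. An edge of $G[B]$ outside $T$ is a \emph{chord}. An edge from $A$ to $B$ is an \emph{entry}. The head of an entry $e$ is denoted by $\hat e$.

Thicken $T$ to a thin disc, and let $\Delta$ be the complementary closed disc. Each end of a chord, and the head end of each entry, crosses the boundary of $\Delta$ at one point. Mark these points, and mark one further boundary point beside each vertex of $B$. The marked points are called \emph{positions}. Each position \emph{belongs} to the vertex of $B$ beside which it lies. A position of a set of vertices is a position that belongs to one of its members.

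Cutting the boundary of $\Delta$ beside $x_0$ and choosing a direction orders the positions linearly. We reserve $<$ and interval notation for this order, and ``between'' includes the endpoints. We identify an entry with its position, and a terminal with its unique position. The tree and the order together form a \emph{frame}.

A chord \emph{covers} the positions strictly between its two ends. Two pairs of positions \emph{alternate} if the four positions are distinct and exactly one member of the second pair lies between the members of the first. We use three topological facts.

\begin{enumerate}[label=\textup{(P\arabic*)},widest=3]
\item\label{P1} The positions of the descendants of a vertex $x\in B$ are consecutive. They form the \emph{block} of $x$.
\item\label{P2} Two curves in $\Delta$ whose ends are alternating pairs of positions intersect.
\item\label{P3} If a chord has head $\eta$ and $y\not\preceq\eta$, then the chord covers all positions of $U(y)$ or none of them.
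\end{enumerate}

To see~\ref{P3}, consider the cycle that the chord forms with $T$. All its vertices are $\preceq\eta$, so the connected set $U(y)$ avoids it and lies on one side of it. Among the vertices of $B$ off the cycle, one side contains exactly those whose positions are covered.

A frame is \emph{clean} if no chord with head $\eta$ covers a position of a vertex in $U(\eta)\setminus\{\eta\}$. A \emph{clean instance} is an instance together with a clean frame.

\subsection{A reduction to clean instances}

\begin{lemma}\label{lem:clean}
If $\dim(I)\le d$ for all clean instances of height at most $h$, then $\dim(I)\le3d+2$ for all instances of height at most $h$.
\end{lemma}

\begin{proof}
Let $(G,x_0,I)$ be an instance. Build $T$ by a depth-first search from $x_0$. At each vertex the search scans the outgoing edges clockwise, starting from the edge by which it arrived, or from a fixed corner in the case of $x_0$. Order the positions in the way the search travels around $T$. When a chord is scanned, its head has already been visited, and the head is not an ancestor of the tail because $G$ is acyclic. So the block of the head precedes the tail end of the chord. Consequently,
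\begin{equation}\label{eq:dfs}
\text{if $x\preceq y$ in $B$, then the block of $y$ ends no later than the block of $x$.}
\end{equation}

The pairs $(a,b)$ for which $U(a)$ has no position before $b$ form a reversible set. Indeed, if $b_j$ is the first of the terminals in a strict alternating cycle, then $a_{j-1}\preceq b_j$ and $b_j<b_{j-1}$. The same holds with ``after'' in place of ``before''. We spend two colors on these pairs, and assume from now on that $b$ lies between two positions of $U(a)$ for every $(a,b)\in I$.

\smallskip\noindent\textbf{Roots.}
We define recursively certain vertices of $B$, called \emph{roots}, each with a \emph{rank} and a \emph{territory}. The vertex $x_0$ is a root of rank $0$ with territory $R(x_0)=B\setminus\{x_0\}$.

Let $x$ be a root. Call $\eta\in R(x)$ \emph{reversing for $x$} if some chord with head $\eta$ and tail in $R(x)\cup\{x\}$ covers a position of a proper descendant of $\eta$. Among these chords, let $\chi_\eta$ be the one whose head end comes first. Let $R_x(\eta)$ be the set of proper descendants of $\eta$ whose positions come after that end. All their positions are covered by $\chi_\eta$.

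The \emph{successors} of $x$ are the vertices that are reversing for $x$ and lie in no set $R_x(\eta')$. Each successor $\eta$ is a root, with rank one more than that of $x$ and territory $R(\eta)=R_x(\eta)$. These territories are disjoint subsets of $R(x)$, and every other vertex that is reversing for $x$ lies in one of them. In particular, the roots whose territories contain a given vertex form a sequence of successors starting at $x_0$.

Say that a root $\eta\ne x_0$ \emph{encloses} $a\in A$ if $\chi_\eta$ covers all positions of $U(a)$. By convention, $x_0$ encloses all of $A$. When $\eta$ is a successor of $x$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},widest=b]
\item If $y\in R(\eta)$, then $U(y)\subseteq R(\eta)$.
\item Every terminal covered by $\chi_\eta$ lies in $R(x)$.
\item Suppose that in a strict alternating cycle, $\chi_\eta$ covers some $b_j$ and no $a_i$ satisfies $a_i\preceq\eta$. Then $\eta$ encloses every $a_i$, and $\chi_\eta$ covers every $b_i$.
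\end{enumerate}
For (a), the positions of $U(y)$ are covered by $\chi_\eta$ by~\ref{P3}, and they come no later than the end of the block of $\eta$ by~\eqref{eq:dfs}. For (b), the head end of $\chi_\eta$ is a position of $R(x)$, and its tail end comes later in the block of $x$. For (c), note that if $b_j$ is covered, then $\eta$ encloses $a_{j-1}$ by~\ref{P3}. Hence $b_{j-1}$ is covered, and we continue around the cycle.

The \emph{home} of $(a,b)\in I$ is the root $x$ of largest rank that encloses $a$ and has $b\in R(x)$.

\smallskip\noindent\textbf{Claim.}
If the homes of the pairs in a strict alternating cycle have the same rank modulo $3$, then they are all equal.

\smallskip
Let the home $\eta$ of $(a_i,b_i)$ have the largest rank $\rho$. We first show that all ranks are at least $\rho-2$. For this we may assume $\rho\ge3$. Let $\eta$ be a successor of $\eta'$, and $\eta'$ a successor of $\eta''$. The chord $\chi_\eta$ covers $b_i$ and $b_{i+1}$, so both lie in $R(\eta')$ by (b). By strictness, no $a_j$ satisfies $a_j\preceq\eta'$. By (c), $\chi_{\eta'}$ covers every $b_j$, so every $b_j$ lies in $R(\eta'')$. Hence no $a_j$ satisfies $a_j\preceq\eta''$, and by (c) the root $\eta''$ encloses every $a_j$. So all ranks are at least $\rho-2$, and therefore all are equal to $\rho$.

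If $\rho=0$ we are done. Otherwise let $\eta_j$ be the home of $(a_j,b_j)$, and let $p_j$ be the head end of $\chi_{\eta_j}$. This chord covers $b_{j+1}$, so $p_j<b_{j+1}$. If $p_{j+1}<p_j$, then $\eta_j\ne\eta_{j+1}$, and $p_j$ lies between $p_{j+1}$ and the terminal $b_{j+1}\in R(\eta_{j+1})$. Then $\eta_j\in R(\eta_{j+1})$, which is impossible for roots of equal rank. So $p_j\le p_{j+1}$ all around the cycle, and the claim follows.

\smallskip\noindent\textbf{A clean instance for each root.}
For a root $x$, form $G_x$ from $G$ as follows. Delete the edges from $x$ to vertices outside $R(x)$. For each successor $\eta$ of $x$, delete $R(\eta)$ and attach to $\eta$ a new terminal $\eta^*$, drawn so that its position is the first in the block of $\eta$. The height does not increase, since $R(\eta)$ was nonempty.

We take $x$ as the distinguished vertex of $G_x$. By (a), the vertices reachable from $x$ are $x$ itself, the surviving vertices of $R(x)$, and the new terminals. As the tree we use the part of $T$ on these vertices together with the new edges. If $x\ne x_0$, we cut the boundary just after the head end of $\chi_x$. This preserves the relative order of the positions of $R(x)$ and of the tail ends of chords at $x$. So the block of the head of each chord still precedes its tail end, and~\eqref{eq:dfs} holds in $G_x$.

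This frame is clean. Suppose that a chord of $G_x$ with head $\zeta$ covers a position of $y\in U(\zeta)\setminus\{\zeta\}$. By~\eqref{eq:dfs}, $y$ is a proper descendant of $\zeta$. We have $y\ne\zeta^*$, because $\zeta^*$ would come first in the block of $\zeta$. If $y$ is another new terminal, replace it by its parent, whose positions are also covered. Now $\zeta$ is reversing for $x$ and $y\in R_x(\zeta)$. But then $y$ has been deleted, a contradiction.

For a pair $(a,b)$ with home $x$, put $b^*=\eta^*$ if $b\in R(\eta)$ for a successor $\eta$ of $x$, and $b^*=b$ otherwise. The pairs $(a,b^*)$ form a clean instance on $G_x$, so they can be colored with $d$ colors such that each color class is reversible. Give $(a,b)$ the color of $(a,b^*)$, together with the rank of $x$ modulo $3$.

Suppose that some strict alternating cycle is monochromatic. By the claim its pairs share a home $x$. If $b_{i+1}\in R(\eta)$ for a successor $\eta$ of $x$, then $a_i\preceq\eta$. Otherwise no $a_j$ would satisfy $a_j\preceq\eta$, by strictness, and (c) would show that $\eta$ encloses $a_{i+1}$, contrary to the choice of home.

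Thus $G$ has a directed path from $a_i$ to $b_{i+1}$ if this terminal survives, and to the parent of $b_{i+1}^*$ otherwise. The path avoids the deleted territories by (a). It avoids $x$, since $x\preceq b_i$. Hence the pairs $(a_i,b_i^*)$ form a monochromatic alternating cycle in $G_x$, a contradiction.
\end{proof}

\section{An Auxiliary Digraph for the Clean Case}\label{sec:digraph}

In this section and the next we fix a clean instance $(G,x_0,I)$. Nothing in the present section depends on its height. Reversing the order of the positions gives another clean frame, and arguments ``by symmetry'' refer to this reversal.

For $x\in A$, let $Z(x)$ be the set of entries whose tails lie in $U(x)$. Thus $U(x)\cap B$ is the union of the sets $U(\hat e)$ over $e\in Z(x)$. If $Z(x)$ is nonempty, let $\ell(x)$ and $r(x)$ be its first and last members, and put $J(x)=[\ell(x),r(x)]$. A \emph{path from $x$ to} $e\in Z(x)$ is a directed path from $x$ whose last edge is $e$, cut off at the position of $e$. It lies in $\Delta$, and its vertices lie in $A$.

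\begin{proposition}\label{pro:cross}
Let $x,y\in A$.
\begin{enumerate}
\item\label{c:meet} Suppose that $f,f'\in Z(x)$ alternate with $g,g'\in Z(y)$. However paths to these four entries are chosen, one of the two from $x$ shares a vertex with one of the two from $y$.
\item\label{c:gap} No two entries of $Z(x)\setminus Z(y)$ alternate with two entries of $Z(y)$.
\item\label{c:outer} If $\ell(y)<\ell(x)$, then $Z(y)\cap J(x)\subseteq Z(x)$.
\item\label{c:one} Let $f\in Z(x)\setminus Z(y)$ and $g\in Z(y)\setminus Z(x)$. No directed path meets both a path from $x$ to $f$ and a path from $y$ to $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement~\ref{c:meet} follows from~\ref{P2}. It implies~\ref{c:gap}, because a path to an entry outside $Z(y)$ avoids $U(y)$. If an entry $z$ violated~\ref{c:outer}, then $\ell(y),z\in Z(y)\setminus Z(x)$ would alternate with $\ell(x),r(x)$. In~\ref{c:one}, the two meeting points would be comparable, giving $g\in Z(x)$ or $f\in Z(y)$.
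\end{proof}

A position is \emph{visible for} $z\in B$ if it is covered by no chord whose head is $\preceq z$.

\begin{proposition}\label{pro:visible}
Let $q,x,z\in B$ and $y\in A$.
\begin{enumerate}
\item\label{v:dom} Suppose that $q\preceq z$. If a position of $x$ is visible for $z$ and lies between a position of $q$ and a position of $z$, then $q\preceq x$.
\item\label{v:span} If some position in $J(y)$ is visible for $z$, then so is every entry in $Z(y)$.
\item\label{v:self} Every terminal is visible for itself.
\item\label{v:up} If $y\not\preceq z$ and a position of $z$ lies between two positions of $U(y)$, then all positions of $U(y)$ are visible for $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{v:dom} Let $p$ be the given position of $x$, and take a directed path from $q$ to $z$. If it contains an ancestor of $x$, we are done. Otherwise, by~\ref{P1}, the block of each of its vertices lies entirely on one side of $p$. The blocks of $q$ and $z$ are on opposite sides, and a tree edge cannot change sides. So a chord on the path covers $p$, contrary to visibility.

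\ref{v:span} A chord is disjoint from all paths to entries. By~\ref{P2}, if it covers one entry of $Z(y)$, then it covers all of them, and hence all of $J(y)$.

\ref{v:self} A terminal is not the head of a chord, so this follows from cleanness.

\ref{v:up} Let $p_1<p<p_2$, where $p$ belongs to $z$ and $p_1,p_2$ are positions of $U(y)$. Suppose that a chord with head $\eta\preceq z$ covers a position of $U(y)$. By~\ref{P3} it covers $p_1$ and $p_2$, and hence $p$. Cleanness forces $z=\eta$. Now one of $p_1,p_2$ lies between $p$ and the head end of the chord, which are two positions of $\eta$. It therefore belongs to a descendant of $\eta$, and to a proper one since $\eta\notin U(y)$. This contradicts cleanness.
\end{proof}

The first three statements combine as follows.

\begin{corollary}\label{cor:arch}
Let $e$ be an entry and $c$ a terminal with $\hat e\preceq c$. If $y\in A$, $c\in J(y)$, and $p\in Z(y)$ lies between $e$ and $c$, then $\hat e\preceq\hat p$.
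\end{corollary}

\subsection{The digraph}

For a pair $u=(a_u,b_u)\in I$, we write $U(u)$, $Z(u)$, $\ell(u)$, $r(u)$ and $J(u)$ for the corresponding objects of $a_u$. Let $H$ be the digraph on $I$ with an edge $u\to v$ whenever there are terminals $c,c'$ such that
\[
b_u\le c<c'\le b_v,\qquad c\in U(v)\setminus U(u),\qquad c'\in U(u)\setminus U(v).
\]
This digraph is acyclic. For each edge we fix such $c$ and $c'$, and we fix entries $e\in Z(v)$ and $e'\in Z(u)$ with $\hat e\preceq c$ and $\hat e'\preceq c'$. We call $(c,c',e,e')$ the \emph{data} of the edge. Note that $\hat e\notin U(u)$ and $\hat e'\notin U(v)$, so $e\notin Z(u)$ and $e'\notin Z(v)$.

Allowing $c\ne b_u$ and $c'\ne b_v$ lets a single digraph detect alternating cycles of every length.

\begin{proposition}\label{pro:cycle}
Every strict alternating cycle contains two pairs that are adjacent in $H$. Hence $\dim(I)\le\chi(H)$.
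\end{proposition}

\begin{proof}
Let $b_j$ be the last of the terminals of the cycle, so that $b_{j+1}<b_j$. Following the cycle from $j+1$ to $j$, we find $i\ne j$ with $b_i\le b_{j+1}<b_{i+1}\le b_j$. By strictness, $c=b_{j+1}$ and $c'=b_{i+1}$ give an edge from $(a_i,b_i)$ to $(a_j,b_j)$.
\end{proof}

We shall repeatedly use that an acyclic digraph is $n$-colorable if its directed paths have at most $n$ vertices. One colors each vertex by the length of a longest path starting there.

Call a pair $u$ \emph{proper} if $Z(u)$ has an entry on each side of $b_u$, that is, if $\ell(u)<b_u<r(u)$.

\begin{proposition}\label{pro:improper}
The pairs that are not proper induce a $4$-colorable subgraph of $H$.
\end{proposition}

\begin{proof}
Consider a path $t\to u\to v$, and let $(c,c',e,e')$ be the data of its second edge. The first edge provides a terminal of $U(u)$ before $b_u\le c$, and $c'\in U(u)$ comes after $c$. By Proposition~\ref{pro:visible}\ref{v:up}, $c'$ is visible for $c$. If $c'<e$, then Proposition~\ref{pro:visible}\ref{v:dom} gives $\hat e\preceq c'$, which is false. So $e<c'\le b_v$.

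Thus the pairs $v$ with no entry of $Z(v)$ before $b_v$ induce no directed path on three vertices, and two colors suffice for them. The other side is symmetric.
\end{proof}

From now on we delete from $H$ the pairs that are not proper. An edge $u\to v$ is \emph{expanding} if $r(u)<r(v)$, and \emph{contracting} if $\ell(u)<\ell(v)$. The symmetry reverses all edges and exchanges these two notions.

\begin{proposition}\label{pro:edge}
Let $u\to v$ be an edge with data $(c,c',e,e')$.
\begin{enumerate}
\item\label{e:vis} All positions of $U(u)$ are visible for $c$, and all positions of $U(v)$ are visible for $c'$.
\item\label{e:order} We have $e<c'$, $c<e'$ and $e<e'$. In particular, $c\in J(u)$ and $c'\in J(v)$.
\item\label{e:out} If $\ell(v)<\ell(u)$ or $r(u)<r(v)$, then $e<\ell(u)$.
\item\label{e:keep} If the edge is not contracting, then every vertex of $U(u)$ with a position in $[\ell(u),c)$ lies in $U(v)$.
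\end{enumerate}
\end{proposition}

\begin{proof}
Since $\ell(u)<c<c'<r(v)$, statement~\ref{e:vis} follows from Proposition~\ref{pro:visible}\ref{v:up}. By Proposition~\ref{pro:visible}\ref{v:dom} we obtain:
\begin{equation}\label{eq:between}
\text{every vertex of $U(u)$ with a position between $e$ and $c$ lies in $U(v)$.}
\end{equation}
Neither $c'$ nor $\hat e'$ lies in $U(v)$, so neither $c'$ nor $e'$ lies between $e$ and $c$. The first of these facts gives $e<c'$. By symmetry $c<e'$, and then the second gives $e<e'$. This proves~\ref{e:order}.

If~\ref{e:out} fails, then $\ell(u)<e<e'$. The entries $\ell(u),e'\in Z(u)$ then alternate with $e,\ell(v)$ or with $e,r(v)$, and these lie in $Z(v)\setminus Z(u)$. This contradicts Proposition~\ref{pro:cross}\ref{c:gap}.

For~\ref{e:keep}, suppose that $z\in U(u)\setminus U(v)$ has a position $p\in[\ell(u),c)$. Choose $g\in Z(u)$ with $\hat g\preceq z$. Then $g\notin Z(v)$, so $\ell(v)<g$. We have $e<g$, since otherwise $\ell(v)<g<e<e'$ contradicts Proposition~\ref{pro:cross}\ref{c:gap}. By~\eqref{eq:between} we also have $p<e$. Thus $\ell(v)<p<e<g$. By Proposition~\ref{pro:visible}\ref{v:up} with $y=a_v$, the entry $e$ is visible for $z$. Hence $\hat g\preceq\hat e\preceq c$, although $c\notin U(u)$.
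\end{proof}

By~\ref{e:out}, an expanding edge $u\to v$ satisfies $\ell(v)<\ell(u)$. So it is not contracting, and $J(u)\subsetneq J(v)$. Symmetrically, a contracting edge satisfies $J(v)\subsetneq J(u)$.

For a directed path $u_1\to\dots\to u_n$ in $H$, we write $u_i=(a_i,b_i)$. \emph{Edge $i$} is the edge $u_i\to u_{i+1}$, and $(c_i,c_i',e_i,e_i')$ are its data. Thus
\[
b_1\le c_1<c_1'\le b_2\le c_2<c_2'\le\dots\le b_n.
\]
The path is \emph{non-contracting} if none of its edges is contracting, that is, if $\ell(u_1)\ge\dots\ge\ell(u_n)$.

\begin{proposition}\label{pro:path}
The following hold for a non-contracting path $u_1\to\dots\to u_n$.
\begin{enumerate}
\item\label{p:keep} A vertex of $U(u_i)$ with a position in $[\ell(u_i),c_i)$ lies in $U(u_j)$ for all $j\ge i$.
\item\label{p:dom} If $p\in Z(u_k)$ and $e_j\le p<c_j$, then $\hat e_j\preceq\hat p$.
\end{enumerate}
\end{proposition}

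\begin{proof}
The intervals $[\ell(u_i),c_i)$ grow with $i$, so~\ref{p:keep} follows by iterating Proposition~\ref{pro:edge}\ref{e:keep}.

If $k\ge j$, then $c_j\in J(u_k)$, and~\ref{p:dom} follows from Corollary~\ref{cor:arch}. Let $k<j$. The terminal $c_k$ lies in $U(u_{k+1})$, and hence in $U(u_j)$ by~\ref{p:keep}. So it is visible for $c_j$ by Proposition~\ref{pro:edge}\ref{e:vis}. As $c_k\in J(u_k)$, parts~\ref{v:span} and~\ref{v:dom} of Proposition~\ref{pro:visible} give the result.
\end{proof}

\subsection{Barriers}

The next proposition shows how an edge of $H$ can confine the interval of a third pair.

\begin{proposition}\label{pro:confine}
Let $w\to w'$ be an edge with data $(c,c',e,e')$ and $J(w)\subseteq J(w')$, and let $t$ be a pair. If there are entries $f\in Z(w)\setminus Z(t)$ and $z\in Z(t)$ with $f<z<e'$, then $J(t)\subseteq J(w')$.
\end{proposition}

\begin{proof}
Suppose that $Z(t)$ has an entry $o\notin J(w')$. Then $z,o$ alternate with $\ell(w'),r(w')$, and a path from $a_t$ to $o$ avoids $U(w')$. By Proposition~\ref{pro:cross}\ref{c:meet}, there is a vertex $p\in A\cap U(t)\cap U(w')$ such that $Z(p)$ contains $z$ and an entry $o'\in\{\ell(w'),r(w')\}$.

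Since $f\notin Z(t)$ and $e'\notin Z(w')$, both $f$ and $e'$ lie in $Z(w)\setminus Z(p)$. In particular they differ from $o'$, so $o'\notin[f,e']$. Hence $f,e'$ alternate with $z,o'$, contrary to Proposition~\ref{pro:cross}\ref{c:gap}.
\end{proof}

For pairs $s$ and $t$, write $s\sqsubseteq t$ if $J(s)\subseteq J(t)$ and $U(s)\cap B\subseteq U(t)$. This relation is reflexive and transitive. Two pairs are \emph{neighbors} if they are joined, in either direction, by an edge that is not contracting. Write $s\Subset t$ if
\begin{enumerate}
\item $s\sqsubseteq t$ and $J(s)\ne J(t)$; and
\item whenever $s'\sqsubseteq s$, every neighbor $t'$ of $s'$ satisfies $t'\sqsubseteq t$.
\end{enumerate}
Informally, there is a barrier between $s$ and $t$ that no single non-contracting edge can jump.

For an integer $D\ge1$, call a directed path $u_1\to\dots\to u_n$ \emph{$D$-local} if $r(u_i)<b_{i+D}$ whenever $i+D\le n$.

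\begin{proposition}\label{pro:barrier}
If $u_1\to\dots\to u_{5D+1}$ is a $D$-local non-contracting path, then $u_1\Subset u_i$ for some $i$.
\end{proposition}

\begin{proof}
Since $r(u_i)<b_{i+D}<r(u_{i+D})$, any $D$ consecutive edges include an expanding one. Choose expanding edges $k$ and $j$ with $D<k\le2D$ and $4D<j\le5D$. Let $m$ be the least index greater than $k$ with $r(u_m)\le r(u_{m+1})$. Then $m\le3D$ and $J(u_m)\subseteq J(u_{m+1})$. Locality and Proposition~\ref{pro:edge}\ref{e:out} give
\begin{equation}\label{eq:nest}
J(u_1)\subseteq(e_k,c_k),\qquad J(u_{m+1})\subseteq(e_j,c_j)\subseteq J(u_{j+1}).
\end{equation}
We show that $u_1\Subset u_{j+1}$.

By Proposition~\ref{pro:path}\ref{p:dom}, the heads of the entries of $Z(u_1)$ lie in $U(\hat e_k)\subseteq U(u_{k+1})$. By Proposition~\ref{pro:path}\ref{p:keep}, they also lie in $U(u_j)$ and $U(u_{j+1})$. Therefore
\begin{equation}\label{eq:upsets}
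U(u_1)\cap B\subseteq U(\hat e_k)\cap U(u_j)\cap U(u_{j+1}).
\end{equation}
Also $\ell(u_{j+1})<\ell(u_1)$ and $r(u_1)<c_k<r(u_{j+1})$. So the first condition for $u_1\Subset u_{j+1}$ holds.

Next we check that $e_k\in Z(u_m)$. We have $e_k\in Z(u_{k+1})$. Suppose that $e_k\in Z(u_i)\setminus Z(u_{i+1})$ for some $i$ with $k<i<m$. By the choice of $m$,
\[
\ell(u_{i+1})<e_k<r(u_{i+1})<r(u_i),
\]
which contradicts Proposition~\ref{pro:cross}\ref{c:gap}. So $e_k\in Z(u_m)$, and $J(u_1)\subseteq J(u_m)$ by~\eqref{eq:nest}.

Now let $s\sqsubseteq u_1$, and let $t$ be a neighbor of $s$. Let $(c,c',e,e')$ be the data of the edge between them, and let $d$ be the member of $\{c,c'\}$ that lies in $U(s)\setminus U(t)$. By Proposition~\ref{pro:edge}\ref{e:order}, $d\in J(t)$. By~\eqref{eq:upsets}, $\hat e_k\preceq d$, and so $\hat e_k\notin U(t)$.

We claim that $Z(t)$ has an entry $z\in(e_k,c_k)$. If the edge is $t\to s$, then $\ell(s)\le\ell(t)<b_t<b_s<r(s)$, and we take $z=\ell(t)$. If the edge is $s\to t$, we take $z=e$. Here $e<e'\le r(s)<c_k$, and $c\in J(s)\subseteq(e_k,c_k)\subseteq J(u_m)$. If $e\le e_k$, then Corollary~\ref{cor:arch} would give $\hat e\preceq\hat e_k$, contrary to $\hat e_k\notin U(t)$. This proves the claim.

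Since $z<c_k<c_m<e_m'$, we may apply Proposition~\ref{pro:confine} to edge $m$ with $f=e_k$. It gives $J(t)\subseteq J(u_{m+1})$, so $J(t)\subseteq(e_j,c_j)\subseteq J(u_{j+1})$ by~\eqref{eq:nest}.

Finally, $d\in U(u_j)$ by~\eqref{eq:upsets}, so $d$ is visible for $c_j$. As $d\in J(t)$, all entries of $Z(t)$ are visible for $c_j$, and so their heads lie in $U(\hat e_j)\subseteq U(u_{j+1})$. Thus $t\sqsubseteq u_{j+1}$.
\end{proof}

We also need to separate the expanding edges from the contracting ones.

\begin{proposition}\label{pro:valley}
There is no directed path
\[
t_4\to t_3\to t_2\to t_1\to u\to v_1\to v_2\to v_3\to v_4
\]
in which the first four edges are contracting, the last four are expanding, $\ell(u)<b_{t_4}$, and $b_{v_4}<r(u)$.
\end{proposition}

\begin{proof}
Suppose there is such a path. We show that $J(t_3)\subseteq J(v_2)$. By symmetry also $J(v_3)\subseteq J(t_2)$, and we reach the contradiction
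\[
J(t_3)\subseteq J(v_2)\subseteq J(v_3)\subseteq J(t_2)\subsetneq J(t_3).
\]

Let $(c,c',f,f')$ be the data of $u\to v_1$. Then $f\in Z(v_1)$ and $f<\ell(u)$. Put $t_0=u$, and for $0\le i\le3$ let $(d_i,d_i',z_i,z_i')$ be the data of $t_{i+1}\to t_i$. We have
\[
z_i<b_u\le c,\qquad c\in J(u)\subseteq J(t_i),\qquad d_i\in J(u)\subseteq J(v_1),
\]
where the last relation uses $\ell(u)<b_{t_4}\le d_i<b_u$.

We have $f<z_0$, because $z_0\in Z(u)$. Suppose that $f<z_i$ for some $i\le2$. Corollary~\ref{cor:arch} with $y=a_{t_i}$ gives $\hat f\preceq\hat z_i$, so $\hat f\notin U(t_{i+1})$. If $z_{i+1}\le f$, then the same corollary with $y=a_{v_1}$ and the terminal $d_{i+1}$ gives $\hat z_{i+1}\preceq\hat f$, a contradiction. So $f<z_{i+1}$.

By induction, $f\notin Z(t_3)$ and $f<z_3<b_u$. The last entry in the data of $v_1\to v_2$ comes after $b_{v_1}$, and hence after $z_3$. Proposition~\ref{pro:confine}, applied to that edge, gives $J(t_3)\subseteq J(v_2)$.
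\end{proof}

\begin{lemma}\label{lem:split}
The proper pairs can be partitioned into $360$ classes such that, for each class, the following hold either in the given order of positions or in the reverse order.
\begin{enumerate}
\item No edge within the class is contracting.
\item For every $D\ge1$, each $D$-local path within the class has at most $5D$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(s)$ be the largest $d\ge0$ for which there is a sequence $s\Subset t_1\Subset\dots\Subset t_d$. It is finite because the intervals grow strictly. Clearly $s\Subset t$ implies $\varphi(s)>\varphi(t)$.

Take such a sequence with $d\ge2$, and let $s'$ be a neighbor of $s$. Then $s'\sqsubseteq t_1\Subset t_2$, and the definition of $\Subset$ gives $s'\Subset t_2$. It follows that the values of $\varphi$ on neighbors differ by at most one. So if $\varphi$ is constant modulo $3$ along a non-contracting path, then it is constant along the path. By Proposition~\ref{pro:barrier}, such a path has at most $5D$ vertices if it is $D$-local.

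Define $\varphi'$ in the same way for the reverse order. Partition the proper pairs into nine sets according to $\varphi$ and $\varphi'$ modulo $3$, and let $K$ be one of these sets.

Let $X$ consist of the pairs $u\in K$ that start no path $u\to v_1\to\dots\to v_4$ of expanding edges with $b_{v_4}<r(u)$. A path of expanding edges within $X$ is non-contracting and $4$-local, so it has at most $20$ vertices. Hence $X$ splits into $20$ classes containing no expanding edge. These classes satisfy both conditions in the reverse order, the second because of $\varphi'$.

By Proposition~\ref{pro:valley}, no pair $u\in K\setminus X$ ends a path $t_4\to\dots\to t_1\to u$ of contracting edges with $\ell(u)<b_{t_4}$. By symmetry, $K\setminus X$ splits into $20$ classes that satisfy both conditions in the given order. In total there are $9\cdot40=360$ classes.
\end{proof}

\section{Paths in Instances of Bounded Height}\label{sec:height}

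Assume now that the clean instance has height at most $h$. It remains to prove the following.

\begin{lemma}\label{lem:reach}
A non-contracting path $u_1\to\dots\to u_n$ with $b_n<r(u_1)$ has at most $8h+2$ edges. Consequently, every non-contracting path is $(8h+3)$-local.
\end{lemma}

Let us first see how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:reach} applies to both orders of the positions. So in each class of Lemma~\ref{lem:split}, every directed path has at most $5(8h+3)$ vertices. By Propositions~\ref{pro:cycle} and~\ref{pro:improper}, a clean instance of height at most $h$ satisfies
\[
\dim(I)\le4+360(40h+15)=14400h+5404.
\]
By Lemma~\ref{lem:clean}, an arbitrary instance of height at most $h$ satisfies $\dim(I)\le43200h+16214$. Corollary~\ref{cor:instance} now gives
\[
\dim(P)\le2\bigl(43200(h+1)+16214\bigr)\le10^5(h+2).\qedhere
\]
\end{proof}

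We prove Lemma~\ref{lem:reach} by assigning the edges of the path to distinct vertices on a few directed paths of $G$. We begin with the edges that have an entry far to one side.

\begin{proposition}\label{pro:far}
Let $u_1\to\dots\to u_n$ be a non-contracting path.
\begin{enumerate}
\item\label{f:L} If $k\le j$ and $e_j<b_k$, then $\hat e_j\notin U(u_k)$.
\item\label{f:R} If $j<k$ and $b_k<e_j'$, then $\hat e_j'\notin U(u_k)$.
\item\label{f:count} At most $h$ edges $j$ satisfy $e_j<b_1$, and at most $h$ satisfy $b_n<e_j'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{f:L} We use downward induction on $k$, the case $k=j$ being known. Let $k<j$ and $e_j<b_k$. By induction, $\hat e_j\notin U(u_{k+1})$. If $e_k\le e_j$, then $e_j\in[e_k,c_k)$, and Proposition~\ref{pro:path}\ref{p:dom} gives $\hat e_k\preceq\hat e_j$. This is impossible, since $\hat e_k\in U(u_{k+1})$. So $e_j<e_k<c_k'\le c_j$, and the same proposition gives $\hat e_j\preceq\hat e_k$. As $\hat e_k\notin U(u_k)$, we get $\hat e_j\notin U(u_k)$.

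\ref{f:R} We use upward induction on $k$, the case $k=j+1$ being known. Let $k>j+1$ and $b_k<e_j'$. By induction, $\hat e_j'\notin U(u_{k-1})$. Suppose that $e_j'\le e_{k-1}'$. Since $\ell(u_j)<c_{k-1}'<e_j'$, Corollary~\ref{cor:arch} with $y=a_j$ gives $\hat e_{k-1}'\preceq\hat e_j'$. This is impossible, since $\hat e_{k-1}'\in U(u_{k-1})$. So
\[
\ell(u_{k-1})<c_j'\le c_{k-1}<e_{k-1}'<e_j',
\]
and Corollary~\ref{cor:arch} with $y=a_{k-1}$ gives $\hat e_j'\preceq\hat e_{k-1}'$. As $\hat e_{k-1}'\notin U(u_k)$, we get $\hat e_j'\notin U(u_k)$.

\ref{f:count} Let $i<j$. If $e_i,e_j<b_1$, then $\hat e_i$ and $\hat e_j$ are comparable by Proposition~\ref{pro:path}\ref{p:dom}. They are distinct, because $U(u_{i+1})$ contains the first and, by~\ref{f:L}, not the second.

If $b_n<e_i',e_j'$, then $J(u_i)$ and $J(u_j)$ both contain $[b_1,b_n]$, so $\hat e_i'$ and $\hat e_j'$ are comparable by Corollary~\ref{cor:arch}. They are distinct, because $U(u_j)$ contains the second and, by~\ref{f:R}, not the first.

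In both cases the heads form a chain, which has at most $h$ elements.
\end{proof}

\begin{proposition}\label{pro:same}
A directed path $u_1\to\dots\to u_n$ with $\ell(u_1)=\dots=\ell(u_n)$ has at most $3h+1$ edges.
\end{proposition}

\begin{proof}
Let $\lambda$ be the common first entry, and write $Z_i=Z(u_i)$. We have $\lambda<e_i<e_i'$, so Proposition~\ref{pro:cross}\ref{c:gap} shows that
\begin{equation}\label{eq:sep}
\text{all of $Z_i\setminus Z_{i+1}$ comes after $e_i$, and all of $Z_{i+1}\setminus Z_i$ comes before $e_i'$.}
\end{equation}
In particular, the first entry on which $Z_i$ and $Z_{i+1}$ differ lies in $Z_{i+1}$, and it is at most $e_i$.

We may assume that $n\ge h+2$. By Proposition~\ref{pro:far}\ref{f:count}, applied to the first $h+1$ edges, there is $m\le h+1$ with $e_m'<b_{h+2}$.

For $k>m$, let $g_k$ be the first entry on which the sets $Z_m,\dots,Z_k$ do not all agree. Whenever two consecutive sets among these differ on $g_k$, it is their first difference, so $g_k$ lies in the later one. Therefore $g_k\in Z_k\setminus Z_m$, the sets $Z_k$ and $Z_m$ agree before $g_k$, and $\lambda<g_k\le e_m<e_m'$.

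Let $Q_1$ and $Q_2$ be paths from $a_m$ to $\lambda$ and to $e_m'$, respectively.

\smallskip\noindent\textbf{Claim.}
If $p$ is a vertex of $Q_1$, $m<k<n$, and $Z(p)\subseteq Z_{k+1}$, then $Z(p)\subseteq Z_k$.

\smallskip
Note that $\lambda\in Z(p)\subseteq Z_m$. Suppose that $z\in Z(p)\setminus Z_k$. Since $z\in Z_m\setminus Z_k$, we have $g_k<z$. Since $z\in Z_{k+1}\setminus Z_k$, we have $z<e_k'$ by~\eqref{eq:sep}. The entries $g_k$ and $e_k'$ lie in $Z_k\setminus Z(p)$, and $\lambda<g_k<z<e_k'$. This contradicts Proposition~\ref{pro:cross}\ref{c:gap} and proves the claim.

\smallskip
By Proposition~\ref{pro:far}\ref{f:count}, at most $h$ edges $j\ge h+2$ satisfy $e_j<b_{h+2}$. Consider any other edge $j\ge h+2$, so that $e_m'<e_j<e_j'$. Let $W$ be a path from $a_{j+1}$ to $e_j$, and $W'$ a path from $a_j$ to $e_j'$.

The entries $g_{j+1},e_j$ alternate with $\lambda,e_m'$, and a path to $g_{j+1}$ avoids $U(u_m)$. So $W$ meets $Q_1\cup Q_2$. Using $g_j$, we see in the same way that $W'$ meets $Q_1\cup Q_2$. By Proposition~\ref{pro:cross}\ref{c:one}, they do not both meet $Q_2$. Moreover $W$ does not meet $Q_1$: a common vertex $p$ would have $e_j\in Z(p)\subseteq Z_{j+1}$ and $e_j\notin Z_j$, contrary to the claim.

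Hence $W'$ meets $Q_1$ in a vertex $p$. We have $Z(p)\subseteq Z_j$, while $e_j'\in Z(p)\setminus Z_{j+1}$. By the claim, $j$ is the largest index with $Z(p)\subseteq Z_j$. So $p$ determines $j$, and there are at most $h$ such edges. In total the path has at most $(h+1)+h+h$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Call edge $j$ \emph{inner} if $b_1<e_j<e_j'<b_n$. By Proposition~\ref{pro:far}\ref{f:count}, all but at most $2h$ edges are inner. An inner edge $j$ has $e_j>\ell(u_j)$, so $\ell(u_j)=\ell(u_{j+1})$ by Proposition~\ref{pro:edge}\ref{e:out}. Call this common entry its \emph{level}.

Since $\ell$ is monotone along the path, Proposition~\ref{pro:same} shows that each level is taken by at most $3h+1$ inner edges. It therefore suffices to prove that there is at most one level other than $\ell(u_1)$. The path then has at most $2h+2(3h+1)=8h+2$ edges.

Suppose that inner edges $i<j$ have levels $\lambda$ and $\mu$ with $\mu<\lambda<\ell(u_1)$. The entries $e_i,e_i',e_j,e_j'$ lie in $(b_1,b_n)\subseteq J(u_1)$. By Proposition~\ref{pro:cross}\ref{c:outer}, they all belong to $Z(u_1)$.

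\smallskip\noindent\textbf{Claim 1.} $e_i<e_j$.

\smallskip
Otherwise $e_j\le e_i<c_i'\le b_{i+1}$, and Proposition~\ref{pro:far}\ref{f:L} gives $e_j\notin Z(u_{i+1})$. Then $\lambda<e_j<e_i<e_i'$, where $\lambda,e_i\in Z(u_{i+1})$ and $e_j,e_i'\in Z(u_1)\setminus Z(u_{i+1})$. This contradicts Proposition~\ref{pro:cross}\ref{c:gap}.

\smallskip\noindent\textbf{Claim 2.} $r(u_1)\in Z(u_i)$.

\smallskip
Let $Q_1$ and $Q_2$ be paths from $a_1$ to $\ell(u_1)$ and to $r(u_1)$. Let $W$ be a path from $a_{i+1}$ to $e_i$, and $W'$ a path from $a_i$ to $e_i'$. The entry $\lambda$ lies outside $J(u_1)$, so paths to $\lambda$ avoid $U(u_1)$. By Proposition~\ref{pro:cross}\ref{c:meet}, both $W$ and $W'$ meet $Q_1\cup Q_2$.

If the claim fails, then $W'$ avoids $Q_2$, and so it meets $Q_1$. By Proposition~\ref{pro:cross}\ref{c:one}, $W$ avoids $Q_1$, and so it meets $Q_2$ in a vertex $p$. Then $e_i,r(u_1)\in Z(p)\setminus Z(u_i)$ alternate with $\lambda,e_i'\in Z(u_i)$. This contradicts Proposition~\ref{pro:cross}\ref{c:gap}.

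\smallskip
By Claim~2, $e_j'\in J(u_i)$. As $\mu<\lambda$, Proposition~\ref{pro:cross}\ref{c:outer} gives $e_j'\in Z(u_i)$. Let $R$ be a path from $a_{j+1}$ to $e_j$. By Claim~1,
\[
\mu<\lambda<e_i<e_j<e_j'.
\]
So the entries $\mu,e_j\in Z(u_{j+1})$ alternate both with $e_i,e_j'\in Z(u_1)$ and with $\lambda,e_j'\in Z(u_i)$. Paths to $\mu$ avoid $U(u_1)\cup U(u_i)$, and paths to $e_j'$ avoid $U(u_{j+1})$. By Proposition~\ref{pro:cross}\ref{c:meet}, $R$ therefore meets a path from $a_1$ to $e_i$ and also a path from $a_i$ to $\lambda$. But $e_i\in Z(u_1)\setminus Z(u_i)$ and $\lambda\in Z(u_i)\setminus Z(u_1)$. This contradicts Proposition~\ref{pro:cross}\ref{c:one} and completes the proof.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} settles the order of growth, but not the leading constant. We have not tried to optimize ours, and it is far from the constant $2$ of the lower bound.

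Height enters the argument only through the chains found in Propositions~\ref{pro:far} and~\ref{pro:same}. The partition in Lemma~\ref{lem:split} is available for every clean instance, so it may be useful for other parameters. Gorsky and Seweryn~\cite{GS} bound the dimension by $\Oh(k^3)$ when the cover graph is $k$-outerplanar. To make that bound linear by our method, one would need a version of Lemma~\ref{lem:reach} with $k$ in place of $h$, which we have not proved.

For standard examples there is a further difficulty. The terminals $c$ and $c'$ in the data of an edge need not come from the two pairs that it joins, so a long path in $H$ does not directly yield a large standard example. The following question remains open.

\begin{question}
Is $\dim(P)=\Oh(\se(P))$ for all posets $P$ with planar cover graphs?
\end{question}

\end{document}
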